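\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Multi-pulse states on prescribed edges of a quantum graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standing waves of the focusing nonlinear Schr\"odinger equation with one soliton on each of $N$ prescribed bounded edges are constructed at large frequency, for every power of the nonlinearity. The edges and their lengths are arbitrary, except for one kind of resonance, which needs both a vertex of even degree and adjacent edges of equal length. In this generality the states cannot always be chosen real. We also give a combinatorial condition under which positive states exist for all edge lengths, and we estimate their Morse index, internal edges included. The proofs combine a minimax over the positions and phases of the pulses with an index bound obtained from matrix-valued flows on the graph.
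\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a connected metric graph with finitely many edges, bounded or unbounded. We study the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\Psi_t+\Delta\Psi+(\sigma+1)|\Psi|^{2\sigma}\Psi=0,\qquad \sigma>0,
\end{equation}
with the Neumann--Kirchhoff (NK) conditions: $\Psi$ is continuous and its outgoing derivatives add up to zero at each vertex. See \cite{KNP} for a survey. The profile of a standing wave $\Psi=e^{i\epsilon^2t}\Phi$ is a solution $\Phi\in H^1(\Gamma)$ of
\begin{equation}\label{stat}
-\Delta\Phi+\epsilon^2\Phi=(\sigma+1)|\Phi|^{2\sigma}\Phi .
\end{equation}
We take $\epsilon\to\infty$, which is the limit of large mass if $\sigma<2$. On the line, \eqref{stat} has the soliton $\epsilon^{1/\sigma}\varphi(\epsilon x)$, where $\varphi(z)=\operatorname{sech}^{1/\sigma}(\sigma z)$.

As usual, $\Gamma$ has no vertices of degree two. Vertices of degree $Z_v\ge3$ are called {\em junctions}, and their set $\V$ is assumed to be nonempty. A bounded edge $e$ is a {\em pendant} of length $\ell_e$ if it ends at a vertex of degree one, a {\em loop} of length $2\ell_e$ if it joins a junction to itself, and an {\em internal edge} of length $2\ell_e$ otherwise.

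Select a set $\E_N$ of $N\ge1$ bounded edges, and put $\ell_N=\min_{e\in\E_N}\ell_e$. Let $m$ be the number of selected internal edges, and let $k_v$ of them meet the junction $v$. A family of solutions of \eqref{stat} is an {\em $N$-pulse state on $\E_N$} if there are points $x_e\in e$ and phases $\theta_e$ such that, as $\epsilon\to\infty$,
\begin{itemize}
\item $\epsilon\dist(x_e,\V)\to\infty$ for $e\in\E_N$, and $x_e$ is the free end if $e$ is a pendant;
\item $\epsilon^{-1/\sigma}\Phi-e^{i\theta_e}\varphi(\epsilon(\cdot-x_e))\to0$ uniformly on each $e\in\E_N$;
\item $\epsilon^{-1/\sigma}\Phi\to0$ uniformly on the other edges.
\end{itemize}

Positive states with one pulse were found by variational methods in \cite{AST,DDGS,KS} and by matching Dirichlet-to-Neumann maps in \cite{BMP}. States with several peaks at vertices were constructed in \cite{DGMP} for degree one and in \cite{CDPS} for higher odd degrees. Concentration of solutions with bounded Morse index is analyzed in \cite{CDGJT}.

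The closest result to ours is due to Kairzhan and Pelinovsky \cite{KP}. For $\sigma=1$ they construct a positive $N$-pulse state under two assumptions. The first is a system of inequalities between edge lengths. The second requires $k_v\le1$ for all $v$, and requires each selected internal edge to have smaller $\ell_e$ than all selected edges adjacent to it. The Morse index in the presence of internal edges is left open there.

{\em We show that both assumptions can be dropped, apart from one resonant situation, once the phases of the pulses are left free.} To describe that situation, call a junction {\em balanced} if $Z_v$ is even and $k_v\ge Z_v/2$, and {\em saturated} if $k_v=Z_v$. A nonempty proper subset $\U\subset\V$ is a {\em trap} in either of two cases.
\begin{itemize}
\item[(T1)] Two edges of equal length meet at some saturated junction of $\U$, and all but at most two of the edge ends at $\U$ belong to selected internal edges with both endpoints in $\U$.
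\item[(T2)] All junctions of $\U$ are saturated, the shortest edges meeting $\U$ have both endpoints in $\U$, and every junction of $\U$ meets at least two of them.
\end{itemize}

\begin{assumption}\label{ass}
There is no balanced junction, or there is no trap.
\end{assumption}

\begin{theorem}\label{th1}
Let $\sigma>0$ and let $\E_N$ satisfy Assumption \ref{ass}. For all sufficiently large $\epsilon$ there is a complex-valued $N$-pulse state $\Phi$ on $\E_N$ with the following properties, where $C$ does not depend on $\epsilon$:
\begin{enumerate}
\item on each $e\in\E_N$, the only local maximum of $|\Phi|$ away from the junctions is at $x_e$, and $\dist(x_e,\V)\ge\ell_N-C/\epsilon$; on a selected loop, $\Phi$ is even about the midpoint;
\item $|\Phi|^2$ is convex on each of the other edges;
\item $\|\Phi\|_{L^2(\Gamma\setminus\E_N)}\le Ce^{-\epsilon\ell_N}\|\Phi\|_{L^2(\E_N)}$.
\end{enumerate}
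\end{theorem}

\begin{remark}
Every trap contains a cycle of selected internal edges, and also a saturated junction with two edges of equal length. Thus Theorem \ref{th1} applies to {\em every} set of bounded edges in each of these cases:
\begin{itemize}
\item all degrees are odd, and the lengths are arbitrary;
\item the internal edges form no cycle, and the lengths are arbitrary;
\item the graph is arbitrary, and adjacent internal edges have different lengths;
\item all internal edges have the same length, and at least three edges leave every nonempty proper subset of $\V$.
\end{itemize}
It also applies to every graph and all lengths if no junction is saturated. We have not been able to decide whether Assumption \ref{ass} can be removed altogether.
\end{remark}

Complex values cannot be avoided: Example \ref{ex2} has no real $N$-pulse state. Our second result gives positive states with no condition on the lengths. Orient the selected internal edges and regard $t\in\R^m$ as a list of displacements from their midpoints. Let $\Omega\subset\R^m$ be the open cone of those $t$ for which, at some junction $v$, more than $Z_v/2$ of the displacements on the adjacent edges point strictly towards $v$.

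For positive $\Phi$, let $\calL$ be the operator $-\Delta+\epsilon^2-(\sigma+1)(2\sigma+1)\Phi^{2\sigma}$ with the NK conditions, restricted to functions that are even on the selected loops, if there are any. We write $n(\cdot)$ and $z(\cdot)$ for the Morse index and the nullity.

\begin{theorem}\label{th2}
Let $\sigma>0$. Suppose that no junction is balanced and that the homology group $H_j(\R^m,\Omega)$ is nonzero. For arbitrary edge lengths and all sufficiently large $\epsilon$, there is a positive $N$-pulse state on $\E_N$ with the properties {\rm(1)--(3)} and with
\begin{equation}\label{index}
N\le n(\calL)\le N+j\le n(\calL)+z(\calL).
\end{equation}
In particular, if $2k_v<Z_v$ at every junction, then $\Omega$ is empty and there is a positive $N$-pulse state with $n(\calL)=N$.
\end{theorem}

\begin{remark}
Since $k_v\le1$ implies $2k_v<Z_v$, Theorem \ref{th2} covers all configurations of \cite{KP}, with the same bound (3). By Example \ref{ex1}, no weaker condition on the pairs $(k_v,Z_v)$ guarantees a positive state. Unlike \cite{KP}, we do not assert monotonicity up to the junctions, and we restrict $\calL$ on loops. Example \ref{ex4} shows why.
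\end{remark}

Section \ref{s2} treats a single edge. Section \ref{s3} reduces the problem to a minimax in finitely many variables. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s4} and \ref{s5}, and Section \ref{s6} contains the examples.

\section{Preliminary results}\label{s2}

The substitution $\Phi(x)=\epsilon^{1/\sigma}U(\epsilon x)$ multiplies all lengths by $\epsilon$ and gives on each edge
\begin{equation}\label{ode}
-u''+u=f(u),\qquad f(u)=(\sigma+1)|u|^{2\sigma}u .
\end{equation}
The {\em action} of $u$ is $\frac12\int(|u'|^2+|u|^2-|u|^{2\sigma+2})\,dz$. We combine the two first integrals of \eqref{ode} into
\begin{equation}\label{b}
b=\tfrac14\left(|u'|^2-|u|^2+|u|^{2\sigma+2}\right)-\tfrac i2\im(\bar uu').
\end{equation}
Derivatives and dimensions are understood over $\R$, and $p\cdot q=\re(\bar p^{\,T}q)$ is the real inner product of complex numbers or vectors. Note that $\varphi(z)\sim-\varphi'(z)\sim\kappa e^{-z}$ as $z\to+\infty$, with $\kappa=2^{1/\sigma}$.

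The first lemma is a complex version of the pendant-edge lemma of \cite{BMP,KP}. Its errors are relative to the local amplitudes, which is why no comparison between edge lengths will be needed.

\begin{lemma}\label{l1}
Let $\zeta=-L+i\theta$ and $X=\kappa e^{\zeta}$. For small $X$ and small $p\in\C$, there is a solution of \eqref{ode} on $[0,L]$ with
$$
e^{-i\theta}u(0)>0,\qquad \re(e^{-i\theta}u'(0))=0,\qquad u(L)=p,
$$
which is unique in a fixed uniform neighborhood of $e^{i\theta}\varphi$. It is $C^1$ in $(p,\zeta)$, and
\begin{equation}\label{close}
|u-e^{i\theta}\varphi|+|u'-e^{i\theta}\varphi'|\le C(|X|+|p|)e^{z-L}.
\end{equation}
Its action minus a suitable constant is a $C^2$ function $W(p,\zeta)$. As $(X,p)\to0$,
\begin{align}
W&=|X|^2-2X\cdot p+\tfrac12|p|^2+o(|X|^2+|p|^2),\label{W0}\\
\nabla_pW&=u'(L)=p-2X+o(|X|+|p|),\label{Wp}\\
\tfrac12\nabla_\zeta W&=b=\bar X(X-p)+o(|X|^2+|X||p|),\label{Wz}
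\end{align}
and the Hessian in the direction $(\dot p,\xi)\in\C^2$ is
\begin{equation}\label{W2}
\begin{split}
D^2W={}&|\dot p|^2-4\dot p\cdot X\xi+2|X\xi|^2+2\re(\bar b\xi^2)\\
&+o\big(|\dot p|^2+(|X|^2+|b|)|\xi|^2\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $y(z;a)$ solve \eqref{ode} with $y(0)=1+a_1$ and $y'(0)=ia_2$, for small $a\in\R^2$. Its invariant $b(a)$ satisfies $b(0)=0$ and $Db(0)a=(\sigma a_1-ia_2)/2$. Hence $a\mapsto b$ is a local diffeomorphism. The matrix $Y=\partial_ay$ solves
$$
Y(z)=Y(0)\cosh z+Y'(0)\sinh z-\int_0^z\sinh(z-s)Df(y(s))Y(s)\,ds .
$$
As long as $|y-\varphi|\le e^{z-L}$ on $[0,L]$, the integral of $|Df(y)|$ is bounded uniformly in $L$, and Gronwall's inequality gives $|Y|+|Y'|\le C_1e^z$. Integration in $a$ and a continuity argument yield
\begin{equation}\label{ya}
|y-\varphi|+|y'-\varphi'|\le C_1|a|e^z\quad\text{on }[0,L]\quad\text{if }C_1|a|e^L\le1 .
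\end{equation}
Let $Y_0$ correspond to $a=0$. Since $Df$ is locally H\"older with exponent $\min(1,2\sigma)$, a second use of Gronwall's inequality gives
\begin{equation}\label{YY}
|Y-Y_0|+|Y'-Y_0'|\le C(|a|e^L)^{\min(1,2\sigma)}e^z .
\end{equation}
As $Df(\varphi)$ is integrable, $e^{-z}Y_0$ and $e^{-z}Y_0'$ have a common limit $Y_\infty$. Differentiating \eqref{b} at $a=0$ and letting $z\to\infty$, we find $Db(0)=-\kappa Y_\infty$. Therefore, as $L\to\infty$ and $|a|e^L\to0$,
\begin{equation}\label{Yb}
e^{i\theta}Y(L)\ \text{ and }\ e^{i\theta}Y'(L)\ \text{ both equal }\ -\bar X^{-1}(I+o(1))Db(a).
\end{equation}

Fix a small $c>0$. By \eqref{Yb}, the map $a\mapsto e^{i\theta}y(L;a)$ is a diffeomorphism of the disc $|a|e^L<c$ onto a set containing a fixed disc about $0$. This defines $u=e^{i\theta}y$, with $|a|e^L\le C(|X|+|p|)$, and \eqref{ya} gives \eqref{close}. Any solution uniformly close to $e^{i\theta}\varphi$ has small $a$. If it had $|a|e^L\ge c$, then \eqref{Yb}, used at the point where $|a|e^z=c$, would bound $|y-\varphi|$ there from below by a fixed constant. This proves uniqueness.

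The first variation of the action has the boundary terms $u'(L)\cdot\dot p+2b\cdot\xi$. This gives the exact formulas for the gradients, and shows that $W$ is $C^2$. Integrating \eqref{Yb} in $a$, we obtain
$$
p=X-b/\bar X+o(|X|+|p|),\qquad u'(L)=-X-b/\bar X+o(|X|+|p|).
$$
These are \eqref{Wp} and \eqref{Wz}. Formula \eqref{W0} follows by integration, first from $L=\infty$ along $p=0$ and then in $p$.

Finally, differentiating $p=e^{i\theta}y(L;a)$ gives
$\dot p=ip\im\xi-u'(L)\re\xi-\bar X^{-1}(I+o(1))\dot b$, so that
$$
\dot b=-\bar X\dot p+|X|^2\xi+b\bar\xi+o\big(|X||\dot p|+(|X|^2+|X||p|)|\xi|\big).
$$
Moreover, $\partial_pu'(L)=I+o(1)$ by \eqref{Yb}, and $|X||p|\le C(|X|^2+|b|)$ by \eqref{Wz}. Substitution into
$D^2W=\dot p\cdot\partial_pu'(L)\dot p+4\xi\cdot(\partial_pb)\dot p+2\xi\cdot(\partial_\zeta b)\xi$ gives \eqref{W2}.
\end{proof}

The other edges carry small solutions, as in \cite{BMP}.

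\begin{lemma}\label{l2}
On a rescaled edge $e\notin\E_N$, prescribe small Dirichlet data $p$ at its one or two junction ends, and the Neumann condition at a free end. For large $\epsilon$ there is a unique uniformly small $H^1$ solution of \eqref{ode}, and $\|u\|_{H^1}\le C|p|$. Its action $W_e(p)$ is $C^2$, the gradient $\nabla W_e$ consists of the outward derivatives of $u$, and $D^2W_e\to I$ as $p\to0$ and $\epsilon\to\infty$.
\end{lemma}

\begin{proof}
With homogeneous boundary conditions, $(1-\partial_z^2)^{-1}:L^2\to H^2$ is bounded uniformly for large $\epsilon$. The map $f:H^1\to L^2$ is $C^1$, with derivative $O(\|u\|_\infty^{2\sigma})$. The contraction principle gives a $C^1$ family of solutions whose derivative in $p$ differs by $O(|p|^{2\sigma})$ in $H^2$ from that of the linear problem $u''=u$. The Dirichlet-to-Neumann map of the linear problem is $I$ on a half-line and $I+O(e^{-\epsilon\ell_e})$ on a bounded edge.
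\end{proof}

\section{Reduction to the positions and phases of the pulses}\label{s3}

An {\em end} $h$ is an incidence of an edge with a junction, so there are $Z_v$ ends $h\sim v$. On an internal edge, $h'$ denotes the end opposite to $h$. Given $(t,\theta)\in\R^m\times\T^N$, let $\tau_h=\pm t_e$ be the displacement towards the junction of $h$ if $h$ lies on a selected internal edge $e$, and let $\tau_h=0$ otherwise. For the ends of $e\in\E_N$ put
$$
\zeta_h=-\epsilon\ell_e+\tau_h+i\theta_e,\qquad X_h=\kappa e^{\zeta_h},
$$
and put $X_h=0$ for all other ends. We confine $t$ to the box
$$
\B=\{t:\ |X_h|\le R\ \text{for all }h\},\qquad R=K\kappa e^{-\epsilon\ell_N},
$$
where $K>2$ and $R$ is small.

Given small values $p=(p_v)_{v\in\V}$, attach a half-pulse of Lemma \ref{l1} to each end of a selected edge, and use Lemma \ref{l2} on the other edges. Up to a constant, the total action is
$$
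F(p,t,\theta)=\sum_{v\in\V}\ \sum_{h\sim v,\ X_h\ne0}W(p_v,\zeta_h)+\sum_{e\notin\E_N}W_e(p).
$$
Its Hessian in $p$ is close to $\operatorname{diag}(Z_v)$, and $\nabla_pF=O(R)$ at $p=0$. Hence the NK conditions $\nabla_pF=0$ have a unique small solution $p(t,\theta)$, and $G(t,\theta)=F(p(t,\theta),t,\theta)$ is $C^2$. Uniformly on $\B\times\T^N$, as $R\to0$,
\begin{equation}\label{G}
p_v=\frac2{Z_v}\sum_{h\sim v}X_h+o(R),\qquad G=\sum_{v\in\V}Q_v(X)+o(R^2),
\end{equation}
where
$$
Q_v(X)=\sum_{h\sim v}|X_h|^2-\frac2{Z_v}\Big|\sum_{h\sim v}X_h\Big|^2 .
$$

Let $b_h$ be the invariant \eqref{b} of the half-pulse at $h$. By \eqref{Wz}, a point is critical for $G$ exactly when $b_h$ is real on selected pendants and loops, and $b_{h'}=\bar b_h$ on selected internal edges. The map $a\mapsto b$ is injective and $b(a_1,-a_2)=\overline{b(a_1,a_2)}$. So in the first case $u'(0)=0$, and in the second case the two half-pulses join in a $C^1$ way. Thus critical points of $G$ give solutions of \eqref{stat}.

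If $K$ is fixed and $\epsilon\to\infty$, these solutions form an $N$-pulse state with the properties (1)--(3). Indeed, the bound on $\dist(x_e,\V)$ is the definition of $\B$, and (3) follows from Lemma \ref{l2}. By \eqref{close} and \eqref{ode}, $|u|$ is $C^2$-close to $\varphi$ within any fixed distance from the center of a pulse, so it decreases away from the center there. Elsewhere $u$ is small, and
$$
(|u|^2)''=2|u'|^2+2|u|^2\big(1-(\sigma+1)|u|^{2\sigma}\big)>0\quad\text{unless }u\equiv0 .
$$

It remains to show that, for some $K$ and all large $\epsilon$, $G$ has a critical point of the required kind with $t\in\B$. If this is false, there is a sequence of pairs $(K,\epsilon)$ with
\begin{equation}\label{regime}
K\to\infty,\qquad R\to0,
\end{equation}
for which no such point exists. We work along this sequence and pass to subsequences without comment. Note that $X_h=o(R)$ whenever $\tau_h\le1$.

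Let $M$ be $\B\times\T^N$ or $\B\times\{0\}$, and let $M^\circ$ be obtained by replacing $\B$ with its interior.

\begin{lemma}\label{l3}
Let $\A,\calS\subset M^\circ$, where $\A$ is compact or empty and $\sup_{\A}G<\inf_{\calS}G$. Suppose that all representatives of some class in $H_j(M^\circ,\A)$ meet $\calS$. Then there are a point of $M$ with $G\ge\inf_{\calS}G$ and numbers $\lambda_h\ge0$, vanishing unless $|X_h|=R$, such that:
\begin{enumerate}
\item[(i)] $\nabla_\theta G=0$, and $2(b_h-\bar b_{h'})+\lambda_h-\lambda_{h'}=0$ on each selected internal edge;
\item[(ii)] $D^2G\le0$ on a $j$-dimensional subspace on which $\dot\tau_h=0$ whenever $\lambda_h>0$;
\item[(iii)] if the point lies in $M^\circ$, then the Hessian of $G|_M$ has index at most $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the homological minimax principle, see \cite{V}. Let $g$ be $C^2$, proper and bounded below on $M^\circ$. If the minimax value of $g$ over a class in $H_j(M^\circ,\A)$ exceeds $\sup_{\A}g$, then it is attained at a critical point with $n(D^2g)\le j\le n(D^2g)+z(D^2g)$. (For Morse functions this is read off the handle decomposition. The general case follows by $C^2$ approximation.)

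Apply it to $g=G+\mu\sum_h1/s_h$ with small $\mu>0$. Here $h$ runs over the ends of selected internal edges, and $s_h=\ln(R/|X_h|)$ is affine in $t$. At the critical point, $\mu/s_h^2-\mu/s_{h'}^2$ is bounded, while $s_h+s_{h'}$ is a positive constant. So $\mu/s_h^2$ is bounded, and $\mu/s_h\to0$ as $\mu\to0$.

Let $\mu\to0$, with $(K,\epsilon)$ fixed, along a sequence on which the points, the numbers $\mu/s_h^2$ and the $j$-dimensional nonpositive subspaces converge. Put $\lambda_h=\lim\mu/s_h^2$. This gives the bound on $G$ and (i); at $\theta=0$ the equation $\nabla_\theta G=0$ holds because $G$ is even in $\theta$. The added term has Hessian $2\mu\sum_hs_h^{-3}\dot\tau_h^2\ge0$. Its coefficient tends to infinity if $\lambda_h>0$, which gives (ii). All its coefficients tend to zero if the limit lies in $M^\circ$, which gives (iii).
\end{proof}

\begin{lemma}\label{l4}
Suppose that $\inf_{\calS}G\ge-o(R^2)$ along \eqref{regime}. At the points of Lemma \ref{l3}, let $\hat X_h=\lim X_h/R$ and $\hat p_v=\lim p_v/R$. Then $\lambda_h=o(R^2)$ and $\hat X_h\in\{0,\hat p_v\}$ for all $h\sim v$. If $\hat p_v\ne0$, then exactly $Z_v/2$ ends have $\hat X_h=\hat p_v$, and $v$ is balanced.
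\end{lemma}

\begin{proof}
Put $\hat b_h=\overline{\hat X_h}(\hat X_h-\hat p_v)$. If $\hat X_h\ne0$, then $h$ lies on a selected internal edge and $X_{h'}=o(R)$. Hence $\lambda_{h'}=0$ and $b_{h'}=o(R^2)$, and (i) gives $2\hat b_h=-\lim\lambda_h/R^2$. Thus all $\hat b_h$ are real and nonpositive. By \eqref{G}, $\sum_h\hat b_h=\sum_vQ_v(\hat X)\ge0$, so they all vanish. The last claim follows from $Z_v\hat p_v=2\sum_{h\sim v}\hat X_h$.
\end{proof}

\section{Existence of multi-pulse states with free phases}\label{s4}

\subsection{The minimax over the torus of phases}
Number the ends at each junction, and give the $k$-th end at $v$ the angle $\vartheta_h=\pi k/Z_v$. Then $\sum_{h\sim v}\cos^2(\vartheta_h-\vartheta)=Z_v/2$ for every $\vartheta$. By the Cauchy--Schwarz inequality, $Q_v(X)\ge0$ if $X_h\in e^{i\vartheta_h}\R$ for all $h\sim v$.

Choose a continuous map $\Theta:\R^m\to\T^N$ with $\Theta_e(t)=\vartheta_h$ whenever an end $h$ of $e$ has $\tau_h\ge1$. Let $\calS$ be its graph over the interior of $\B$. Then $\inf_{\calS}G\ge-o(R^2)$ by \eqref{G}. The complement of $\calS$ in $M^\circ$ is homeomorphic to the product of an open box and a punctured torus, so it has no homology in degree $N$. Hence Lemmas \ref{l3} and \ref{l4} apply to the class of $\T^N$, with $j=N$ and $\A=\emptyset$.

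Since $G$ is supposed to have no critical point, $\lambda_{h_*}>0$ for some end $h_*\sim v_*$. By Lemma \ref{l4}, $v_*$ is balanced. This proves Theorem \ref{th1} if there is no balanced junction. From now on we assume that there is no trap, and we show that the subspace in Lemma \ref{l3}(ii) is too large.

\subsection{The limit of the Hessian}
Keep the phases on pendants and loops fixed. A variation of $(t,\theta)$ is then a point of $\C^m$, given by $\xi_h=\dot\zeta_h$ with $\xi_{h'}=-\bar\xi_h$. For a selected internal edge $e$, define
$$
\nu_e^2=|X_h|^2+|X_{h'}|^2+|b_h|+|b_{h'}|,\qquad
\alpha_h=\lim\frac{X_h}{\nu_e},\qquad\gamma_h=\lim\frac{b_h}{\nu_e^2}.
$$
Put $\alpha_h=\gamma_h=0$ for all other ends. If $\lambda_h>0$, then $\nu_e\ge R$ and $\lambda_h=o(R^2)$. So Lemma \ref{l3}(i) gives $\gamma_{h'}=\bar\gamma_h$ in all cases.

Replace $\xi_h$ by $\xi_h/\nu_e$. Since $D^2G$ is the minimum of $D^2F$ over $\dot p$, formula \eqref{W2} and Lemma \ref{l2} show that the rescaled forms $\frac12D^2G$ converge to
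\begin{equation}\label{H}
H(\xi)=\sum_vQ_v(\eta)+\sum_h\re(\bar\gamma_h\xi_h^2),\qquad\eta_h=\alpha_h\xi_h .
\end{equation}
We have fixed $N-m$ phases, so Lemma \ref{l3}(ii) implies that
\begin{equation}\label{big}
H\le0\ \text{ on an $m$-dimensional subspace of }\{\re\xi_{h_*}=0\}.
\end{equation}

Call an end {\em active} if $\alpha_h\ne0$. By \eqref{Wz}, an active end $h\sim v$ satisfies
\begin{equation}\label{active}
|p_v|\le C|X_h|,\qquad\rho_h:=\frac{|\gamma_h|}{|\alpha_h|^2}=\lim\frac{|X_h-p_v|}{|X_h|}.
\end{equation}
Let $k=Z_{v_*}/2\ge2$. By Lemma \ref{l4} and \eqref{active}, the active ends at $v_*$ are the $k$ ends with $\hat X_h=\hat p_{v_*}$. They have a common $\alpha_h$ of modulus one, and $\gamma_h=\alpha_{h'}=0$. Consequently $H$ is the direct sum of three forms.
\begin{itemize}
\item These $k$ edges contribute $\sum|\xi_h|^2-\frac1k|\sum\xi_h|^2$. This form is nonnegative, and on $\{\re\xi_{h_*}=0\}$ it vanishes only along a line.
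\item Each of the $m_0$ edges with no active end contributes $2\re(\bar\gamma_h\xi_h^2)$ with $|\gamma_h|=\frac12$. This form has signature $(1,1)$.
\item The other $m_1=m-k-m_0$ edges contribute a form $H_1$ on $\C^{m_1}$.
\end{itemize}

\begin{proposition}\label{p1}
If there is no trap, then $n(H_1)+z(H_1)\le m_1$.
\end{proposition}

Given the proposition, a nonpositive subspace of $\{\re\xi_{h_*}=0\}$ has dimension at most $1+m_0+m_1<m$. This contradicts \eqref{big} and proves Theorem \ref{th1}.

To prove the proposition, we adapt the bound of Andreotti and Frankel \cite{AF} for the index of a form with $H(\xi)+H(J\xi)\ge0$, where $J$ is a complex structure. Here $J$ acts on several copies of $\C^{m_1}$. It is built from a unit vector flow, a notion familiar in graph theory \cite{Th}.

\subsection{An auxiliary graph}
Let $\Lambda$ have the vertex set $(\V\setminus\{v_*\})\cup\{\infty\}$. Its edges are of two kinds. The {\em links} are the edges of $\Gamma$ with two active ends. Every other end $h\sim v\ne v_*$ becomes a {\em lead} from $v$ to $\infty$.

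Suppose that all ends at $v$ are active, so that $v$ is saturated. Put $M_v=\max_{h\sim v}|X_h|$, and call $h\sim v$ {\em dominant} if $\lim|X_h|/M_v>0$. By \eqref{Wp}, the NK condition reads $Z_vp_v=2\sum_{h\sim v}X_h+o(M_v)$. We record three facts about such junctions.
\begin{enumerate}
\item[(a)] If $\rho_h\le1$ for all $h\sim v$, then $\rho_h=1$ for the dominant ends. Indeed, $\sum|X_h-p_v|^2=\sum|X_h|^2+o(M_v^2)$.
\item[(b)] At least two ends are dominant. If some end is not dominant, then $\rho_h=1$ for the dominant ones. Indeed, in that case $p_v=o(M_v)$ by \eqref{active}, so $\sum X_h=o(M_v)$.
\item[(c)] An end $h\sim v$ of the edge $e$ has $|X_h|\ge C^{-1}e^{-\epsilon\ell_e}$, and also $|X_h|\le Ce^{-\epsilon\ell_e}$ if $e$ is a link. Indeed, $|X_hX_{h'}|=\kappa^2e^{-2\epsilon\ell_e}$, and $|X_{h'}|\le C|X_h|$ for active $h$.
\end{enumerate}

\begin{lemma}\label{l5}
The graph $\Lambda$ is connected and has no bridge. Every edge in a cut of size two is a lead which is either inactive or has $\rho_h=1$.
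\end{lemma}

\begin{proof}
Suppose that at most two edges of $\Lambda$ leave a nonempty set $\U\subset\V\setminus\{v_*\}$. Since (T1) fails, the edges at any saturated junction of $\U$ have distinct lengths. By (b) and (c), no junction of $\U$ can meet links only, so each has a lead. As degrees are at least three, $\U$ is not a single junction. Hence it consists of two junctions, each with one lead and at least two links, and the cut consists of these two leads.

If one of the leads is active, then all ends at its junction are active. By (c), at most one link there is dominant. By (b), the lead is dominant and has $\rho_h=1$.
\end{proof}

We need Seymour's theorem on sums of circuits \cite{S}: a function $w\ge0$ on the edges of a finite multigraph is a nonnegative combination of indicators $\chi_C$ of circuits if and only if $w(e)\le\sum_{e'\in D\setminus\{e\}}w(e')$ for every cut $D$ and every $e\in D$. A circuit contains both edges of a cut of size two or neither. So in a graph without bridges the theorem applies to $w=1-c\sum_C\chi_C$ with small $c>0$. It gives weights, one for each circuit, with
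\begin{equation}\label{cover}
\mu_C>0,\qquad\sum_{C\ni e}\mu_C=1\quad\text{for every edge }e .
\end{equation}

\subsection{Proof of Proposition \ref{p1}}
{\em Step 1: the complex structure.} Take the weights \eqref{cover} on $\Lambda$ and orient each circuit. View an end $h\sim v$ as an edge of $\Lambda$ directed away from $v$. Define a vector $g_h$, indexed by circuits, by $g_h(C)=\pm\sqrt{\mu_C}$ if $C$ runs along or against $h$, and $g_h(C)=0$ otherwise. Then $|g_h|=1$, $\sum_{h\sim v}g_h=0$, and $g_{h'}=-g_h$ on links.

Choose real symmetric $r\times r$ matrices $\Sigma(g)$, linear in $g$, with
$$
\Sigma(g)\Sigma(\tilde g)+\Sigma(\tilde g)\Sigma(g)=2(g\cdot\tilde g)I .
$$
Tensor products of the two real Pauli matrices provide such a family. The matrices $\Sigma_h=\Sigma(g_h)$ satisfy $\Sigma_h^2=I$, $\sum_{h\sim v}\Sigma_h=0$, and $\Sigma_{h'}=-\Sigma_h$ on links.

Let $\mathbf H$ be the direct sum of $r$ copies of $H_1$. Thus $\xi_h,\eta_h\in\C^r$, and $\xi_h^2$ in \eqref{H} becomes $\xi_h^T\xi_h$. Define $(J\xi)_h=i\Sigma_h\xi_h$ for active $h$. On links this respects the rule $\xi_{h'}=-\bar\xi_h$, and $J^2=-I$. The second sum in \eqref{H} changes sign under $J$. With
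$$
A_v=\frac1{Z_v}\sum_{h\sim v}\eta_h,\qquad B_v=\frac1{Z_v}\sum_{h\sim v}\Sigma_h\eta_h,
$$
we obtain, using $\sum_{h\sim v}\Sigma_h=0$,
\begin{align*}
\mathbf H(\xi)+\mathbf H(J\xi)&=2\sum_{v\ne v_*}\Big(\sum_{h\sim v}|\eta_h|^2-Z_v|A_v|^2-Z_v|B_v|^2\Big)\\
&=2\sum_{v\ne v_*}\sum_{h\sim v}|\eta_h-A_v-\Sigma_hB_v|^2 .
\end{align*}

Suppose that $n(H_1)+z(H_1)>m_1$. Then the nonpositive spectral subspace of $\mathbf H$ has more than half of the full dimension, so it contains some $\xi\ne0$ together with $J\xi$. By the last identity, $\xi\in\ker\mathbf H$ and $\eta_h=A_v+\Sigma_hB_v$ for all $h\sim v\ne v_*$. Put $\eta_h^*=2A_v-\eta_h=A_v-\Sigma_hB_v$. The equation $\xi\in\ker\mathbf H$ reads
\begin{equation}\label{ker}
2\gamma_h\bar\xi_h=\bar\alpha_h\eta_h^*-\alpha_{h'}\overline{\eta^*_{h'}}\qquad\text{for active }h,
\end{equation}
where the last term is absent on a lead.

{\em Step 2: $|\eta_h|=|\eta_h^*|$ at every end.} Define $E_v\ge0$ and real vectors $y_v$ by
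$$
E_v^2=|A_v|^2+|B_v|^2,\qquad y_v\cdot g=A_v\cdot\Sigma(g)B_v,
$$
and put $E_\infty=0$, $y_\infty=0$. Then
\begin{equation}\label{norms}
|\eta_h|^2=E_v^2+2y_v\cdot g_h,\qquad|\eta_h^*|^2=E_v^2-2y_v\cdot g_h .
\end{equation}
Let $h\sim v$ lie on an edge $e=vw$ of $\Lambda$, and let $g\perp g_h$. The matrix $T=\Sigma(g)\Sigma_h$ is antisymmetric. Hence $\eta_h^*\cdot T\eta_h=2y_v\cdot g$ and, on a link, $\eta_{h'}^*\cdot T\eta_{h'}=-2y_w\cdot g$. The inner product of \eqref{ker} with $T\xi_h$ is
$$
0=\eta_h^*\cdot T\eta_h+\eta_{h'}^*\cdot T\eta_{h'} .
$$
On a lead the second term is absent, and on an inactive lead the identity holds because $\eta_h=0$. Thus $y_v-y_w$ is orthogonal to every $g\perp g_h$, that is,
$$
y_v-y_w=\delta_eg_h
$$
for a real $\delta_e$, which does not depend on the direction of $e$.

Add the $C$-components of these equations along a circuit $C$. The result is $\sum_{e\in C}\delta_e=0$. By \eqref{cover}, the sum of $\delta_e$ over any subgraph without bridges vanishes. If $e$ lies in no cut of size two, this applies to both $\Lambda$ and $\Lambda-e$, so $\delta_e=0$. By Lemma \ref{l5}, each remaining edge is a lead with $\eta_h=0$ or with $\rho_h=1$. In the latter case \eqref{ker} gives $|\eta_h^*|=2|\eta_h|$. In both cases $4\delta_e=|\eta_h|^2-|\eta_h^*|^2\le0$. The total sum is zero, so all $\delta_e$ vanish. Hence $y\equiv0$, and \eqref{norms} becomes $|\eta_h|=|\eta_h^*|=E_v$.

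{\em Step 3: a maximum principle.} Let $\U$ be the set where $E_v$ attains its maximum, which is positive because $\xi\ne0$. All ends at $v\in\U$ are active. Taking norms in \eqref{ker} and multiplying by $|\xi_h|$, we find
$$
2\rho_hE_v^2\le E_v^2+E_w^2
$$
for an end $h\sim v$ on the edge $vw$ of $\Lambda$. Thus $\rho_h\le1$, with equality only if $w\in\U$. By (a), the dominant ends at $v$ belong to links inside $\U$. By (c), they are then exactly the ends of the shortest edges at $v$, and by (b) there are at least two of them.

Now take the edges of least length among all edges meeting $\U$. Their endpoints form a subset of $\U$ that satisfies (T2) and omits $v_*$. This is a trap, a contradiction. Proposition \ref{p1} and Theorem \ref{th1} are proved.

\section{Positive multi-pulse states and their Morse index}\label{s5}

To prove Theorem \ref{th2} we set $\theta=0$ and write $G=G(t)$. By uniqueness, all the functions constructed in Section \ref{s3} are then real.

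\subsection{Existence}
Take $M=\B\times\{0\}$ and $\calS=M^\circ\setminus\Omega$. On $\calS$, at most $Z_v/2$ ends at $v$ have $\tau_h>0$, and the others have $X_h=o(R)$. The Cauchy--Schwarz inequality and \eqref{G} give $\inf_{\calS}G\ge-o(R^2)$. If $j=0$, then $\Omega$ is empty, and Lemma \ref{l3} applies to the class of a point with $\A=\emptyset$.

Let $j\ge1$. For $t\in\Omega$, let $\hat\tau_v$ be the largest $s\ge0$ such that more than $Z_v/2$ ends at $v$ have $\tau_h^+\ge s$, where $\tau_h^+=\max(\tau_h,0)$. Put
$$
r_h=\frac{\min(\tau_h^+,\hat\tau_v)}{\max_w\hat\tau_w}\in[0,1],\qquad h\sim v .
$$
At most one end of each edge has $r_h>0$. Define $\Pi(t)\in M^\circ$ by requiring $X_h=\kappa e^{-\epsilon\ell_e}+r_hR/2$ at such an end, and by placing the pulse at the midpoint if there is none. The map $\Pi$ is continuous. The segment from $t$ to $\Pi(t)$ stays in $\Omega$, because at a junction with $\hat\tau_v>0$ all positive displacements remain positive.

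Let $\hat r_v=\max_{h\sim v}r_h$ and $S_v=\sum_{h\sim v}r_h$. The maximum is attained at more than half of the ends, so $S_v\ge(Z_v+1)\hat r_v/2$ and
$$
Q_v(r)\le\hat r_vS_v-\frac2{Z_v}S_v^2\le-\frac{\hat r_vS_v}{Z_v}\le-\frac{\hat r_v^2}2 .
$$
Since some $\hat r_v$ equals one, $G\le-R^2/8+o(R^2)$ on $\Pi(\Omega)$.

By hypothesis, $\Omega$ contains a reduced $(j-1)$-cycle that does not bound in $\Omega$. Its image under $\Pi$ has the same property, but bounds a chain in the convex set $M^\circ$. Let $\A$ be the support of this image. The chain defines a class in $H_j(M^\circ,\A)$ with no representative inside $\Omega$, so Lemma \ref{l3} applies again.

No junction is balanced, so Lemma \ref{l4} gives $X_h=o(R)$ for all $h$. The point is therefore interior, and it is a critical point with
\begin{equation}\label{indG}
n(D^2G)\le j\le n(D^2G)+z(D^2G).
\end{equation}
As explained before \eqref{regime}, such a point then exists for some fixed $K$ and all large $\epsilon$.

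Let $U$ be the corresponding solution. Its negative part $U_-$ is uniformly $O(R)$. Testing the equation with it gives $\|U_-\|_{H^1}^2\le CR^{2\sigma}\|U_-\|_{L^2}^2$, so $U\ge0$. At a zero of $U$ all outgoing derivatives would vanish, and then $U\equiv0$ by connectedness. Hence $U>0$.

\subsection{The Morse index}
The bounds \eqref{index} follow from \eqref{indG} and the next lemma, which completes the proof of Theorem \ref{th2}.

\begin{lemma}\label{l6}
At a critical point of $G$ in $\B$, with $R$ small, $n(\calL)=N+n(D^2G)$ and $z(\calL)=z(D^2G)$.
\end{lemma}

\begin{proof}
Cut the rescaled graph at the centers $t_e$ of the $m$ internal pulses. Consider $q(\phi)=\int(\phi'^2+\phi^2-f'(U)\phi^2)\,dz$ on real $H^1$ functions on the cut graph that are even on the selected loops. The form of $\calL$ is, up to scaling, the restriction of $q$ to the functions whose jumps $[\phi]_e=\phi(t_e+)-\phi(t_e-)$ vanish.

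First impose $\phi=0$ at the junctions. Then $q$ is coercive on the unselected edges. On a half-pulse, the solution of the linearized equation with the Neumann condition at the center is $\partial_{a_1}y$. For $a=0$ it equals $1$ at $z=0$ and behaves like $-\sigma e^z/(2\kappa)$ at infinity. It has only one zero, because $\varphi'$ has none in $(0,\infty)$. By \eqref{YY}, the actual solution also has one zero in $(0,L)$ and does not vanish at $L$. By Sturm's theorem, each half-pulse has index one and no kernel. The two halves of a loop count once, so the total index is $N+m$. On the $q$-orthogonal complement, $q$ equals $D_p^2F>0$. Thus $q$ is nondegenerate and $n(q)=N+m$.

Let $\psi_e=\partial_{t_e}U$, where $U$ now denotes the piecewise solution defining $G(t)$. It satisfies the linearized equation and the NK conditions. Differentiating $U'(t_e\pm)=0$, we see that $\psi_e'(t_e\pm)=-U''(t_e)\ne0$, while $\psi_e'$ vanishes at the other centers. Therefore
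$$
q(\psi_e,\phi)=U''(t_e)[\phi]_e .
$$
So the $\psi_e$ span an $m$-dimensional space $\mathcal Y$ whose $q$-orthogonal complement consists of the functions without jumps.

By \eqref{Wz}, $\partial_{t_e}G=\frac12[U^{2\sigma+2}-U^2]_e$. Hence
$$
\partial_{t_{e'}}\partial_{t_e}G=-U''(t_e)[\psi_{e'}]_e=-q(\psi_e,\psi_{e'}).
$$
Since $q$ is nondegenerate, its restriction to the orthogonal complement of $\mathcal Y$ has nullity $z(q|_{\mathcal Y})=z(D^2G)$ and index
$n(q)-n(q|_{\mathcal Y})-z(q|_{\mathcal Y})=N+n(D^2G)$.
\end{proof}

\section{Examples}\label{s6}

\begin{example}\label{ex1}
Let $k$ internal edges and $Z-k$ half-lines meet at a junction $v$. Attach two half-lines to the far end of each internal edge, and select the $k$ internal edges. {\em If $2k\ge Z$, there is no positive $k$-pulse state, whatever the lengths.}

Indeed, on a half-line such a state has $u'=-s(u)$, where $s(u)=u\sqrt{1-u^{2\sigma}}$. If $q_e$ is its value at the far end of $e$, the NK condition there gives $4b_e=3s(q_e)^2>0$. By \eqref{b}, the state has no local minimum inside $e$, so it increases from $v$ into $e$. The NK condition at $v$ becomes
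$$
(Z-k)s(p_v)=\sum_e\sqrt{4b_e+s(p_v)^2}>k\,s(p_v),
$$
so $2k<Z$. For $2k=Z$ the cone $\Omega$ is empty, which shows that balanced junctions cannot be allowed in Theorem \ref{th2}. Theorem \ref{th1} applies for all $k$.
\end{example}

\begin{example}\label{ex2}
In Example \ref{ex1}, take $Z=k=3$ and equal lengths $2\ell$. {\em Then there is no real $3$-pulse state.}

By the uniqueness in Lemmas \ref{l1} and \ref{l2}, such a state would be described by real $X_h$. At a far end, \eqref{Wp} and \eqref{Wz} give $b_e=\frac13X_{h'}^2(1+o(1))$. Hence $X_h^2b_e=\frac13\kappa^4e^{-4\epsilon\ell}(1+o(1))$ for the three ends $h\sim v$. Dividing the $X_h$ by the largest of their moduli and passing to the limit, we find real numbers $x_1,x_2,x_3$, not all zero, and $c\ge0$ with
$$
x_i^3(x_i-p)=c,\qquad p=\tfrac23(x_1+x_2+x_3).
$$
If $c=0$, then $x_i\in\{0,p\}$ with $p\ne0$, which is incompatible with the formula for $p$. If $c>0$, the equation $x^3(x-p)=c$ has exactly one root of each sign. The $x_i$ are not all equal, since that would give $c<0$. After scaling and reordering they are $1,1,-s$ with $s>0$, and the equations reduce to $s^4+4s^3-2s+1=0$. This is impossible, because $4s^3+1\ge3s$ for $s>0$.
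\end{example}

\begin{example}\label{ex3}
The complement of $\Omega$ is a disjoint union of relatively open coordinate cones. They are indexed by the sets $I$ of ends of selected internal edges that contain at most one end of each edge and at most $Z_v/2$ ends at each $v$. By Alexander duality, the Euler characteristic of $(\R^m,\Omega)$ is $(-1)^m\sum_I(-1)^{|I|}$. If this sum is nonzero, so is one of the groups in Theorem \ref{th2}.

For instance, let the selected internal edges form a cycle through $m$ junctions of degree three. The sets $I$ are the independent sets of a $2m$-cycle, and
$$
\sum_I(-1)^{|I|}=\operatorname{tr}\begin{pmatrix}1&-1\\1&0\end{pmatrix}^{2m}=2\cos\frac{2\pi m}3\ne0 .
$$
A positive state thus exists for all lengths, although $2k_v>Z_v$ along the cycle.
\end{example}

\begin{example}\label{ex4}
Let two loops with $\ell_1<\ell_2$ and a half-line meet at one junction, and select both loops. By \eqref{G}, the positive state that is even on the loops has $p_v\sim\frac45\kappa e^{-\epsilon\ell_1}$. On the longer loop, \eqref{Wp} gives $u'(\epsilon\ell_2)>0$. So $u'$ vanishes inside $(0,\epsilon\ell_2)$, and the pulse is not monotone up to the junction.

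Moreover, $u'$ solves the linearized equation and $u'(0)=0$. By Sturm's theorem, the unrestricted linearized operator has a negative eigenvalue whose eigenfunction is odd and supported on this loop. It comes in addition to the two given by Theorem \ref{th2}. Hence the monotonicity and the index count stated in the arXiv version of \cite{KP} fail for this state.
\end{example}

\end{document}
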